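\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{df}[thm]{\bf Definition}
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{cor}[thm]{\bf Corollary}
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{rem}[thm]{\bf Remark}
\newtheorem{ex}[thm]{\bf Example}

\newcommand{\pf}{\noindent{\bfseries Proof. }}
\newcommand{\ov}{\overline}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\te}{\widetilde{e}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\U}{\mathscr{U}}
\newcommand{\LR}{{\rm LR}}
\newcommand{\RC}{{\rm RC}}
\newcommand{\Cf}{{\rm C}}
\newcommand{\wt}{{\rm wt}}
\newcommand{\ch}{{\rm ch}\,}
\newcommand{\SP}{\#\mathsf{P}}
\numberwithin{equation}{section}

\begin{document}
\title[Kac modules and Kronecker coefficients]
{Kac modules over $\gl(2|1)$ and Kronecker coefficients of shape $(a,b,1^k)$}
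\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a positive formula for the Kronecker coefficient $g(\lambda,\mu,(a,b,1^k))$, for all $a\geq b\geq 1$ and $k\geq 0$, when the lexicographically larger of $\lambda$ and $\mu$ has no repeated part down to the first row in which they differ. This includes all pairs of partitions with distinct parts, and almost all pairs of partitions of $n$. In particular, these coefficients belong to $\SP$. The proof regards them as multiplicities of Kac modules over $\gl(2|1)$, and constructs an analogue of the odd Kashiwara operator on pairs of a skew tableau and a rigged configuration.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
For partitions $\lambda,\mu,\nu$ of $n$, the Kronecker coefficient $g(\lambda,\mu,\nu)$ is the multiplicity of the Specht module $S^\nu$ in $S^\lambda\otimes S^\mu$. Finding a positive combinatorial formula for it is a long-standing problem \cite[Problem 10]{St}. Its usual precise form asks whether $g$ belongs to $\SP$, that is, whether it counts objects which have polynomial size and can be recognized in polynomial time.

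There are two main results in which only $\nu$ is restricted. Blasiak \cite{Bl} solved the problem when $\nu$ is a hook (see also Hayashi \cite{Ha} and Liu \cite{Li}). Recently, Lauda and Panova \cite{LP} solved it when $\nu$ has two rows, by means of rigged configurations (cf.~\cite{Ki,KSS}). These two families of shapes index the irreducible polynomial representations of $\gl(1|1)$ and of $\gl(2)$, respectively.

The smallest general linear Lie superalgebra containing both is $\gl(2|1)$. Its irreducible polynomial representations correspond to the one-row shapes and the shapes $(a,b,1^k)$, and those of the second kind are Kac modules. The Giambelli identity expresses $g(\lambda,\mu,(a,b,1^k))$ as a difference of two counting functions, and Campbell \cite{Ca} applies it to special families. We are not aware of a positive formula for arbitrary $a,b,k$ when $\lambda$ and $\mu$ are of general shape.

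Kwon \cite{Kw} constructed crystal bases of Kac modules which are compatible with the crystal bases of polynomial representations in \cite{BKK}. In his crystal, the odd Kashiwara operator removes or adds a single root, so that its arrows form a perfect matching of the vertices. This matching is our starting point.

\subsection{Main results}
Let $\lambda,\mu$ be partitions of $n$ with $\lambda\geq\mu$ in the lexicographic order. Let $d$ be the first index with $\lambda_d>\mu_d$, or the length of $\lambda$ if $\lambda=\mu$. We call the pair $\{\lambda,\mu\}$ {\it separated} if
\begin{equation}\label{separated}
\lambda_1>\lambda_2>\cdots>\lambda_d>\lambda_{d+1}.
\end{equation}
No lower bound is imposed on these differences, and the remaining rows are arbitrary. Any two partitions with distinct parts are separated. Thus the tensor square of $S^\lambda$ is included whenever $\lambda$ has distinct parts, for instance when it is a staircase. A pair is also separated if just one of the rows of $\lambda$ and $\mu$ has maximal length, and this holds for almost all pairs (Corollary \ref{density}).

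Our main result is a formula for $g(\lambda,\mu,(a,b,1^k))$, for every separated pair and all $a,b,k$, as a sum over explicit tableaux and configurations (Theorem \ref{main formula}). Each summand is a non-negative integer computable in polynomial time (Theorem \ref{positivity}). Hence {\it these Kronecker coefficients belong to $\SP$} (Corollary \ref{sharp P}).

The coefficient is the multiplicity of a Kac module in a $\gl(2|1)$-module $M(\lambda,\mu)$. The Littlewood--Richardson rule and the two-row rule decompose $M(\lambda,\mu)$ under the even subalgebra. The difficulty is to divide the result by the character of the exterior algebra on two odd roots without losing positivity.

We divide by one odd root through a matching $\te_0$ (Theorem \ref{matching}). It is obtained by joining a bumping path of Sagan and Stanley \cite{SS} in a skew tableau to a path of singular entries, as in \cite{KR,KSS}, in a rigged configuration. The use of such a matching goes back to the hook case \cite{Bl}, where Hayashi \cite{Ha} also realized it by bumping. The new point is that the domain of our matching is closed under increasing riggings. Division by the second odd root then amounts to a difference of two dimensions, which is non-negative for each configuration separately by $\mathfrak{sl}_2$-theory.

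The result has two limitations. It does not cover all pairs $\lambda,\mu$; for example, the tensor square of a rectangle is in general excluded. Also, the non-negativity of a summand comes from an injective linear map, and we do not give a corresponding injection of sets.

Section \ref{sec Kac} relates Kronecker coefficients to Kac modules. Section \ref{sec model} introduces the combinatorial model and states the main results, which are proved in Sections \ref{sec odd} and \ref{sec proof}. Section \ref{sec char} derives the character formula for rigged configurations from \cite{Ki,KSS}.

\section{Kac modules over $\gl(2|1)$}\label{sec Kac}

\subsection{Notations}
We identify a partition $\lambda$ with its Young diagram, write $\lambda'$ for its conjugate, and put $\ov{\lambda}=(\lambda_2,\lambda_3,\ldots)$. The sequence obtained from $\alpha$ by adding $1$ to $\alpha_p$ is denoted by $\alpha+\epsilon_p$. The Kronecker product of Schur functions is $s_\lambda*s_\mu=\sum_\nu g(\lambda,\mu,\nu)s_\nu$. We put $u_+=\max(u,0)$ and
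\[
\chi_j=z^j+z^{j-2}+\cdots+z^{-j}.
\]
For a statement $S$, the symbol $[S]$ is $1$ if $S$ holds and $0$ otherwise.

\subsection{Polynomial representations}
By \cite{BR}, we have $(\C^{2|1})^{\otimes n}=\bigoplus_\nu S^\nu\otimes V(\nu)$, where $\nu$ runs over the partitions of $n$ with $\nu_3\leq 1$. Here $V(\nu)$ is an irreducible $\gl(2|1)$-module whose character is a hook Schur function. We specialize the two even variables to $z^{-1},z$ and the odd variable to $t$. Then for $n\geq1$ and $a\geq b\geq 1$,
\[
\ch V((n))=\chi_n+t\chi_{n-1},\qquad
\ch V((a,b,1^k))=(z+t)(z^{-1}+t)\,\chi_{a-b}\,t^k.
\]
The second module is the Kac module with highest weight $(a,b\,|\,k)$.

\subsection{The multiplicity space}
For partitions $\lambda,\mu$ of $n$, let
\[
M(\lambda,\mu)={\rm Hom}_{S_n}\big(S^\lambda\otimes S^\mu,(\C^{2|1})^{\otimes n}\big),\qquad F_{\lambda\mu}=\ch M(\lambda,\mu).
\]
We have $F_{\emptyset\emptyset}=1$, and for $n\geq 1$
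\begin{equation}\label{Kac decomposition}
\begin{split}
F_{\lambda\mu}&=\delta_{\lambda\mu}(\chi_n+t\chi_{n-1})+(z+t)(z^{-1}+t)\,G_{\lambda\mu},\\
G_{\lambda\mu}&=\sum_{a\geq b\geq 1,\ k\geq 0}g(\lambda,\mu,(a,b,1^k))\,\chi_{a-b}\,t^k.
\end{split}
\end{equation}
On the other hand, the Cauchy identity for hook Schur functions gives
\[
\sum_{\lambda,\mu}F_{\lambda\mu}\,s_\lambda(X)s_\mu(Y)=\prod_{i,j}\frac{1+tX_iY_j}{(1-zX_iY_j)(1-z^{-1}X_iY_j)}.
\]
Expanding the numerator by the dual Cauchy identity, we obtain
\begin{equation}\label{even decomposition}
F_{\lambda\mu}=\sum_{|\alpha|=|\beta|}t^{\,n-|\alpha|}\,\langle s_{\lambda/\alpha},s_{\mu'/\beta'}\rangle\,(s_\alpha*s_\beta)(z,z^{-1}).
\end{equation}

\section{A combinatorial model for the multiplicity space}\label{sec model}

\subsection{Skew tableaux}\label{tableaux}
For a semistandard skew tableau $T$, let $w(T)=w_1w_2\cdots$ be the word obtained by reading its columns from right to left, each from top to bottom. Let $|T|$ be the number of boxes of $T$.

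Let $\LR(\lambda/\alpha,\mu/\beta)$ be the set of semistandard tableaux $T$ of shape $\lambda/\alpha$ with the following property: adding boxes to $\beta$ successively in the {\it columns} $w_1,w_2,\ldots$ gives a sequence of Young diagrams ending with $\mu$. This set is empty unless $\alpha\subset\lambda$ and $\beta\subset\mu$. The property depends only on the Knuth class of the reverse of $w(T)$, and the Littlewood--Richardson rule gives (see \cite{Fu,Ze})
\begin{equation}\label{LR rule}
|\LR(\lambda/\alpha,\mu/\beta)|=\langle s_{\lambda/\alpha},s_{\mu'/\beta'}\rangle.
\end{equation}

Suppose that $L=\lambda_1>\lambda_2$. We attach three numbers $x(T)$, $c(T)$, $p(T)$ to a semistandard tableau $T$ of shape $\lambda/\alpha$.

If $\alpha_1<L$, then column $L$ of $T$ has a single entry, which we denote by $x(T)$. A {\it chain from column $c$} is a sequence $y_c\leq y_{c+1}\leq\cdots\leq y_L$, where $y_i$ is an entry in column $i$ of $T$. Let $c(T)$ be the smallest $c$ for which such a chain exists. If $\alpha_1=L$, we put $x(T)=1$ and $c(T)=L+1$. In both cases, put
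\[
p(T)=\alpha'_{c(T)-1},\qquad\text{where }\alpha'_0=\infty.
\]
In a chain from column $c(T)>1$, the box to the left of the first term lies in $\alpha$, since otherwise the chain could be extended. Hence, in both cases,
\begin{equation}\label{corner}
\alpha_{p(T)}=c(T)-1>\alpha_{p(T)+1}\qquad\text{if }p(T)<\infty.
\end{equation}

\subsection{Rigged configurations}
Let $\alpha,\beta$ be partitions of the same integer $m\geq 0$. Let $h=(h_j)_{j\geq1}$ be a sequence in which $h_j$ is a multiset of $2j$ integers, called the {\it entries at level $j$}, and put $h_0=\emptyset$. For $u\in\Z$, let $m_j(u)$ be the multiplicity of $u$ in $h_j$, and put
\[
f_j(u)=\sum_{y\in h_j}(y-u)_+,\qquad P_j(u)=2f_j(u)-f_{j-1}(u)-f_{j+1}(u).
\]

\begin{df}{\rm
We call $h$ a {\it configuration of type $(\alpha,\beta)$} if
\begin{itemize}
\item[(1)] the sum of the entries of $h_j$ is $\alpha_1+\cdots+\alpha_j$ for all $j$,
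\item[(2)] $h_j=\{\beta_1,\ldots,\beta_{2j}\}$ for $j\gg0$,
\item[(3)] $P_j(u)\geq0$ for all $j\geq1$ and $u\in\Z$.
\end{itemize}
A {\it rigging} of $h$ assigns to each entry $u$ at each level $j$ an integer label $\rho$ with $0\leq\rho\leq P_j(u)$, up to permutation of the labels of equal entries at the same level. An entry is {\it singular} if $\rho=P_j(u)$. The weight of a rigged configuration $r$ is
\[
\wt(r)=\sum_{\text{entries}}(P_j(u)-2\rho).
\]
We denote by $\Cf(\alpha,\beta)$ and $\RC(\alpha,\beta)$ the sets of configurations and of rigged configurations of type $(\alpha,\beta)$.}
\end{df}

The definition of $P_j$ and condition (1) give
\begin{gather}
P_j(u+1)+P_j(u-1)-2P_j(u)=2m_j(u)-m_{j-1}(u)-m_{j+1}(u),\label{Laplace}\\
P_j(u)=0\quad(u\gg0),\qquad P_j(u)=\alpha_j-\alpha_{j+1}\quad(u\ll0).\label{limits}
\end{gather}
For $u\geq0$, the integer sequence $(f_j(u))_{j\geq0}$ is concave, starts at $0$, and is eventually constant with value at most $m$. So it is weakly increasing, and constant for $j\geq m$. Together with (1), this shows that
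\begin{equation}\label{bounds}
\begin{split}
&h_j=\{\beta_1,\ldots,\beta_{2j}\}\quad(j\geq m),\qquad P_j=0\quad(j>m),\\
&\text{and all entries lie between $-m$ and $\beta_1$.}
\end{split}
\end{equation}
In particular, $\RC(\alpha,\beta)$ is finite and $\wt(r)$ is well defined.

The following is a reformulation of a formula of Kirillov \cite{Ki}. We derive it in Section \ref{sec char}.

\begin{prop}\label{character}
We have $(s_\alpha*s_\beta)(z,z^{-1})=\sum_{r\in\RC(\alpha,\beta)}z^{\wt(r)}$.
\end{prop}

A {\it singular chain from level $p$} in $r$ is a weakly increasing sequence $(u_j)_{j\geq p}$, where $u_j$ is a singular entry at level $j$. By \eqref{bounds} it is eventually constant, and its limit is $0$ or a part of $\beta$.

\subsection{Main results}
Put
\[
\B(\lambda,\mu)=\bigsqcup_{|\alpha|=|\beta|}\LR(\lambda/\alpha,\mu/\beta)\times\RC(\alpha,\beta).
\]
We give $(T,r)$ the weight $t^{|T|}z^{\wt(r)}$, and write $\ch$ for the sum of the weights over a subset. By \eqref{even decomposition}, \eqref{LR rule} and Proposition \ref{character},
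\begin{equation}\label{model}
\ch\B(\lambda,\mu)=F_{\lambda\mu}.
\end{equation}

\begin{df}{\rm
Suppose that $\lambda_1>\lambda_2$. For $T\in\LR(\lambda/\alpha,\mu/\beta)$, let $\U(T)$ be the set of $r\in\RC(\alpha,\beta)$ having a singular chain from level $p(T)$ with all terms smaller than $x(T)$. If $p(T)=\infty$, we put $\U(T)=\RC(\alpha,\beta)$. For $h\in\Cf(\alpha,\beta)$ and $w\in\Z$, let $\U(T,h)_w$ be the set of elements of $\U(T)$ with underlying configuration $h$ and weight $w$.}
\end{df}

We divide $\B(\lambda,\mu)$ into three subsets:
\[
\begin{split}
\B^+&=\{\,(T,r)\mid r\in\U(T),\ \alpha_1<\lambda_1\,\},\\
\B^0&=\{\,(T,r)\mid r\in\U(T),\ \alpha_1=\lambda_1\,\},\\
\B^-&=\{\,(T,r)\mid r\notin\U(T)\,\}.
\end{split}
\]

\begin{thm}[\textsc{Matching}]\label{matching}
Suppose that $\lambda_1>\lambda_2$ and $\lambda_1\geq\mu_1$. Then
\begin{itemize}
\item[(1)] there is a bijection $\te_0:\B^+\to\B^-$ which multiplies weights by $z/t$,
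\item[(2)] $\ch\B^0=[\lambda_1=\mu_1]\,z^{-\lambda_1}F_{\ov{\lambda}\,\ov{\mu}}$.
\end{itemize}
\end{thm}

The notation $\te_0$ reflects the analogy with \cite{Kw}. We do not assert that $\B(\lambda,\mu)$ comes from a crystal base.

For integers $\sigma\geq0$ and $e\geq1$, put
\[
N_{\sigma,e}(T,h)=|\U(T,h)_{\sigma-e}|-|\U(T,h)_{\sigma+e}|.
\]

\begin{thm}[\textsc{Positivity}]\label{positivity}
The integer $N_{\sigma,e}(T,h)$ is non-negative, and it can be computed in time polynomial in $|\lambda|+\sigma+e$.
\end{thm}

\begin{thm}[\textsc{Kronecker rule}]\label{main formula}
Let $\lambda\geq\mu$ be a separated pair of partitions of $n$, with $d$ as in \eqref{separated}. Put $\lambda^{(i)}=(\lambda_i,\lambda_{i+1},\ldots)$, $\mu^{(i)}=(\mu_i,\mu_{i+1},\ldots)$ and $\sigma_i=\lambda_1+\cdots+\lambda_{i-1}$. Then for $a\geq b\geq1$ and $k\geq0$ with $a+b+k=n$,
\[
g(\lambda,\mu,(a,b,1^k))=\sum_{i=1}^d\ \sum_{\alpha,\beta}\ \sum_{T,h}N_{\sigma_i,\,a-b+1}(T,h).
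\]
Here $\alpha,\beta$ run over the partitions of $n-\sigma_i-k-1$ with $\alpha_1<\lambda_i$, and the last sum is over $T\in\LR(\lambda^{(i)}/\alpha,\mu^{(i)}/\beta)$ and $h\in\Cf(\alpha,\beta)$.
\end{thm}

\begin{cor}\label{sharp P}
For partitions given in unary, the function $g(\lambda,\mu,(a,b,1^k))$ on separated pairs belongs to $\SP$.
\end{cor}
\pf It counts the tuples $(i,\alpha,\beta,T,h,l)$, where $i,\alpha,\beta,T,h$ are as in Theorem \ref{main formula} and $1\leq l\leq N_{\sigma_i,a-b+1}(T,h)$. By \eqref{bounds}, a configuration is determined by $h_1,\ldots,h_n$, and the inequalities $P_j(u)\geq0$ need to be checked only for $j,|u|\leq n$. So, by Theorem \ref{positivity}, such a tuple has polynomial size and can be recognized in polynomial time. \qed

\begin{cor}\label{density}
The proportion of pairs of partitions of $n$ to which Theorem \ref{main formula} applies tends to $1$ as $n\to\infty$.
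\end{cor}
\pf Let $\pi(n)$ be the number of partitions of $n$. Exactly $\pi(n-1)$ of them satisfy $\lambda_1>\lambda_2$, and $\pi(n-1)/\pi(n)\to1$. By \cite{EL}, the largest part of a uniformly random partition of $n$, suitably centered and divided by $\sqrt n$, has a continuous limit distribution. Hence the probability that $\lambda_1=\mu_1$ tends to $0$, and almost all pairs are separated with $d=1$. \qed

\begin{rem}{\rm
We have $g(\lambda,\mu,\nu)=g(\lambda',\mu',\nu)=g(\lambda,\mu',\nu')$. So the rule also applies when $\{\lambda',\mu'\}$ is separated, and it applies to the shapes $(a,2^i,1^j)$ when $\{\lambda,\mu'\}$ or $\{\lambda',\mu\}$ is separated.}
\end{rem}

\begin{ex}{\rm
Let $\lambda=(3,1)$ and $\mu=(2,2)$, so that $d=1$. The terms with $k\leq1$ are as follows. In each case there is only one configuration, and $h_j=\{\beta_1,\ldots,\beta_{2j}\}$ for $j\geq2$.
\[
\begin{array}{c|c|c|c|c|c|c|c}
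k&\alpha&\beta&w(T)&p(T)&x(T)&h_1&\sum_w|\U(T,h)_w|z^w\\ \hline
0&(2,1)&(2,1)&2&1&2&\{2,0\}&z+z^{-1}+z^{-3}\\
1&(1,1)&(1,1)&22&2&2&\{1,0\}&z^2+1+z^{-2}\\
1&(2)&(1,1)&22&1&2&\{1,1\}&1\\
1&(2)&(2)&12&1&1&\{2,0\}&z^{-2}
\end{array}
\]
The first line gives $1$ for $\nu=(3,1)$ and $0$ for $\nu=(2,2)$. The other three give $0+0+1$ for $\nu=(2,1,1)$. This agrees with $S^{(3,1)}\otimes S^{(2,2)}=S^{(3,1)}\oplus S^{(2,1,1)}$.}
\end{ex}

\section{Combinatorics of the odd operator}\label{sec odd}

In this section we prove Theorem \ref{matching}.

\subsection{Insertion into rigged configurations}\label{RC insertion}
The two procedures below are adapted from the box removal of \cite{KR,KSS} and its inverse.

Let $r\in\RC(\alpha,\beta)$ and $m=|\alpha|$. Let $x\geq1$ be such that adding a box to $\beta$ in column $x$ gives a Young diagram $\beta^+$. Equivalently, $x-1$ is $0$ or a part of $\beta$. By \eqref{bounds}, $u_j=x-1$ is a singular entry at every level $j>m$. For $j=m,m-1,\ldots$, let $u_j$ be the largest singular entry at level $j$ with $u_j\leq u_{j+1}$, and stop when there is none. Let $p=p(r,x)\geq1$ be the last level reached, and put $u_j=-\infty$ for $j<p$.

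The sequence $(u_j)$ bounds from above every singular chain whose terms are smaller than $x$. Hence
\begin{equation}\label{exit}
p(r,x)\leq p'\iff\text{$r$ has a singular chain from level $p'$ with all terms $<x$.}
\end{equation}
Define $r\leftarrow x$ as follows. At each level $j\geq p$, replace one singular entry $u_j$ by $u_j+1$, and make it singular in the new configuration. All other entries keep their labels.

\begin{lem}\label{insertion}
We have $(r\leftarrow x)\in\RC(\alpha+\epsilon_p,\beta^+)$ and $\wt(r\leftarrow x)=\wt(r)+1$.
\end{lem}
\pf The number $f_j(u)$ increases by $[u\leq u_j]$. So $P_j(u)$ changes by
\begin{equation}\label{change}
[u_{j-1}<u\leq u_j]-[u_j<u\leq u_{j+1}].
\end{equation}
No entry $u$ at level $j$ with $u_j<u\leq u_{j+1}$ is singular, so the labels remain within their bounds.

We claim that $P_j(u)\geq1$ on this whole interval. Otherwise, let $u$ be the largest zero of $P_j$ in it. Then $m_j(u)=0$, since an entry $u$ would be singular. Now \eqref{Laplace} forces $P_j(u+1)=0$ and $m_{j+1}(u)=0$. The latter gives $u\neq u_{j+1}$, so $u+1$ is a larger zero in the interval, a contradiction. Hence the new numbers $P_j(u)$ are non-negative, and $\alpha+\epsilon_p$ is a partition by \eqref{limits}. This proves the first assertion.

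Let $n_j(u)$ be the number of entries of $h_j$ greater than $u$. Then $n_j(u)=f_j(u)-f_j(u+1)$ and $n_j(-\infty)=2j$. Let $j\geq p$. A singular entry $u$ contributes $-P_j(u)$ to the weight. So the contribution of the selected entry at level $j$ changes by
\[
2n_j(u_j)-n_{j-1}(u_j)-n_{j+1}(u_j)+[u_j<u_{j+1}].
\]
By \eqref{change}, the contribution of the other entries at level $j$ changes by
\[
n_j(u_{j-1})-2n_j(u_j)+n_j(u_{j+1})-[u_{j-1}<u_j].
\]
The sum of these two numbers is $\theta_j-\theta_{j+1}$, where
\[
\theta_j=n_j(u_{j-1})-n_{j-1}(u_j)-[u_{j-1}<u_j].
\]
We have $\theta_j=0$ for $j\gg0$ because $x-1\geq0$, and $\theta_p=2p-n_{p-1}(u_p)-1$. Level $p-1$ contributes a change of $n_{p-1}(u_p)-2(p-1)$, and the lower levels are not affected. The total change is $1$. \qed

\begin{lem}\label{RC bijection}
\mbox{}
\begin{itemize}
\item[(1)] Let $r^+\in\RC(\alpha^+,\beta^+)$ and $\alpha^+_p>\alpha^+_{p+1}$. Then $r^+$ has a termwise smallest singular chain from level $p$. We denote its limit by $v(r^+,p)$.
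\item[(2)] Suppose that $\alpha$ and $\alpha^+=\alpha+\epsilon_p$ are partitions, and that $\beta^+/\beta$ is a box in column $x$. Then $r\mapsto(r\leftarrow x)$ is a bijection
\[
\{\,r\in\RC(\alpha,\beta)\mid p(r,x)=p\,\}\longrightarrow\{\,r^+\in\RC(\alpha^+,\beta^+)\mid v(r^+,p)=x\,\}.
\]
\end{itemize}
\end{lem}
\pf (1) In this part, $P_j$ and $m_j$ refer to $r^+$. Put $v_j=-\infty$ for $j<p$. Let $j\geq p$, and suppose that $v_{j-1}$ is defined. By \eqref{limits}, there is a smallest integer $u\geq v_{j-1}$ with $P_j(u)=0$.

If $m_j(u)=0$, then \eqref{Laplace} gives $P_j(u-1)=0$ and $m_{j-1}(u)=0$. So $u\neq v_{j-1}$, and $u-1$ contradicts the choice of $u$. Hence $u$ is an entry at level $j$, and it is singular. We may therefore define $v_j$ as the smallest singular entry at level $j$ with $v_j\geq v_{j-1}$. Then $(v_j)_{j\geq p}$ is the required chain, and
\begin{equation}\label{slack}
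P_j(u)\geq1\qquad(v_{j-1}\leq u<v_j).
\end{equation}

(2) Suppose that $v(r^+,p)=x$. At each level $j\geq p$, replace one singular entry $v_j$ by a singular entry $v_j-1$, and keep the other labels. Then $P_j(u)$ changes by
\[
[v_j\leq u<v_{j+1}]-[v_{j-1}\leq u<v_j].
\]
By \eqref{slack} and the minimality of $v_j$, we obtain an element $r\in\RC(\alpha,\beta)$. In $r$, no entry $u$ at level $j$ with $v_j\leq u<v_{j+1}$ is singular, and this includes the case $j=p-1$. So the insertion of $x$ into $r$ selects $u_j=v_j-1$ and stops at level $p$. Thus $p(r,x)=p$ and $(r\leftarrow x)=r^+$.

Conversely, let $p(r,x)=p$. By \eqref{change}, no entry $u$ of $r\leftarrow x$ at level $j$ with $u_{j-1}<u\leq u_j$ is singular. So the smallest singular chain of $r\leftarrow x$ from level $p$ is $(u_j+1)_{j\geq p}$. Its limit is $x$, and the above procedure recovers $r$. \qed

\subsection{Bumping in skew tableaux}
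We keep the assumption $L=\lambda_1>\lambda_2$. The next map is a column version of the internal insertion of \cite{SS}.

\begin{lem}\label{LR bijection}
Suppose that $\alpha$ and $\alpha^+=\alpha+\epsilon_p$ are partitions with $\alpha_1<L$, and that $\beta^+/\beta$ is a box in column $x$. Then there is a bijection $T\mapsto T^+$ from
\[
\{\,T\in\LR(\lambda/\alpha,\mu/\beta)\mid x(T)=x,\ p(T)\geq p\,\}
\]
to
\[
\{\,T^+\in\LR(\lambda/\alpha^+,\mu/\beta^+)\mid p(T^+)=p,\ x(T^+)\leq x\,\}.
\]
\end{lem}
\pf Put $c=\alpha_p+1\leq L$. The condition $p(T)\geq p$ is equivalent to $c(T)\leq c$. By \eqref{corner}, the condition $p(T^+)=p$ is equivalent to $c(T^+)=c+1$.

Let $T$ be in the first set. Let $y_c$ be the top entry of column $c$, which lies in the box $(p,c)$. For $c<i\leq L$, let $y_i$ be the smallest entry of column $i$ with $y_i\geq y_{i-1}$. These entries exist since $T$ has a chain from column $c$, and $y_L=x$. Define $T^+$ by removing the box $(p,c)$, and replacing $y_i$ by $y_{i-1}$ in column $i$ for $c<i\leq L$.

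The columns remain strictly increasing. The box of $y_i$ is weakly above that of $y_{i-1}$, so the rows remain weakly increasing. Since each step is a column bumping, the reverses of $w(T)$ and $x\,w(T^+)$ are Knuth equivalent. Hence $T^+\in\LR(\lambda/\alpha^+,\mu/\beta^+)$.

If $c=L$, then $c(T^+)=L+1$ and $x(T^+)=1\leq x$. If $c<L$, then $x(T^+)=y_{L-1}\leq x$, and $y_c,\ldots,y_{L-1}$ is the termwise largest chain of $T^+$ from column $c+1$. All entries in column $c$ of $T^+$ exceed $y_c$, so $c(T^+)=c+1$. Thus $T^+$ is in the second set.

Conversely, let $T^+$ be in the second set. Put $y_L=x$, and for $i=L,\ldots,c+1$ let $y_{i-1}$ be the largest entry of column $i$ with $y_{i-1}\leq y_i$. These entries exist since $x(T^+)\leq x$ and $c(T^+)=c+1$. The last equality also shows that all entries in column $c$ exceed $y_c$. Replace $y_{i-1}$ by $y_i$ in column $i$ for $c<i\leq L$, and put $y_c$ in the box $(p,c)$.

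The affected boxes move weakly downwards from right to left, so the result $T$ is semistandard. We have $x(T)=x$ and $c(T)\leq c$. The same Knuth equivalence gives $T\in\LR(\lambda/\alpha,\mu/\beta)$. The two constructions select the same boxes, so they are inverse to each other. \qed

\subsection{Proof of Theorem \ref{matching} (1)}
Let $(T,r)\in\B^+$. Put $x=x(T)$. This is the first letter of $w(T)$, so a box can be added to $\beta$ in column $x$. Put $p=p(r,x)$. By \eqref{exit}, the condition $r\in\U(T)$ says exactly that $p\leq p(T)$. Using Lemma \ref{LR bijection} for these $p$ and $x$, we define
\[
\te_0(T,r)=(T^+,\ r\leftarrow x).
\]
We have $p(T^+)=p$ and $v(r\leftarrow x,p)=x\geq x(T^+)$. So this pair belongs to $\B^-$. By Lemma \ref{insertion}, the weight is multiplied by $z/t$.

Conversely, let $(T^+,r^+)\in\B^-$ be of type $(\alpha^+,\beta^+)$. Then $p=p(T^+)$ is finite, and $\alpha^+_p>\alpha^+_{p+1}$ by \eqref{corner}. Since $r^+\notin\U(T^+)$, the number $x=v(r^+,p)$ satisfies $x\geq x(T^+)\geq1$. In particular it is a part of $\beta^+$.

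Let $\alpha=\alpha^+-\epsilon_p$, and let $\beta$ be obtained from $\beta^+$ by removing a box in column $x$. We have $\alpha_1<L$, because $p=1$ if $\alpha^+_1=L$. Any preimage of $(T^+,r^+)$ must have these values of $p$ and $x$. By Lemmas \ref{RC bijection} and \ref{LR bijection}, there is exactly one. \qed

\subsection{Proof of Theorem \ref{matching} (2)}
Let $(T,r)\in\B^0$. Then $\alpha_1=L$, and $r$ has a singular chain from level $1$ with all terms at most $0$. Write $h_1=\{y\geq y'\}$. By \eqref{bounds},
\[
y\leq\beta_1\leq\mu_1\leq L=y+y'.
\]
It follows that $y'=0$, that $y=\beta_1=\mu_1=L$, and that the chain is identically $0$. In particular, $\B^0$ is empty if $\lambda_1>\mu_1$.

Since $f_j(L-1)\geq f_1(L-1)=1$, every level contains an entry $L$. Its label is $0$, as $P_j(L)=0$. Delete from each level one entry $L$ and one singular entry $0$, and lower the levels by one. The new sequence $\ov{h}$ satisfies $\ov{f}_j=f_{j+1}-f_1$, and hence $\ov{P}_j=P_{j+1}$. So we obtain $\ov{r}\in\RC(\ov{\alpha},\ov{\beta})$, with
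\[
\wt(r)-\wt(\ov{r})=-\sum_{j\geq1}P_j(0)=-f_1(0)=-L.
\]

Conversely, let $\alpha_1=\beta_1=\mu_1=L$ and $\ov{r}\in\RC(\ov{\alpha},\ov{\beta})$. To reverse the construction, we only have to check that $P_1=f_1-\ov{f}_1$ is non-negative. The larger entry $\ov{y}$ of $\ov{h}_1$ is at most $\beta_2\leq L$. So
\[
\ov{f}_1(u)=\max(0,\ \ov{y}-u,\ \alpha_2-2u)\leq\max(0,\ L-u,\ L-2u)=f_1(u).
\]
Finally, deleting the first rows identifies $\LR(\lambda/\alpha,\mu/\beta)$ with $\LR(\ov{\lambda}/\ov{\alpha},\ov{\mu}/\ov{\beta})$. Thus, when $\lambda_1=\mu_1$, we have a bijection $\B(\ov{\lambda},\ov{\mu})\to\B^0$ which multiplies weights by $z^{-L}$. The assertion follows from \eqref{model}. \qed

\section{Multiplicities of Kac modules}\label{sec proof}

\subsection{Proof of Theorem \ref{positivity}}
Let $W_P$ be the irreducible $\mathfrak{sl}_2$-module with highest weight $P$. Choose a basis $w_0,\ldots,w_P$ on which the lowering operator acts by $\mathsf{f}w_\rho=w_{\rho+1}$, where $w_{P+1}=0$. Put
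\[
E=\bigotimes_{j,u}{\rm Sym}^{m_j(u)}\big(W_{P_j(u)}\big).
\]
Almost all factors are trivial. The monomial basis of $E$ is indexed by the riggings of $h$, and the basis vector of $r$ has weight $\wt(r)$.

The operator $\mathsf{f}$ sends a basis vector to a linear combination of those obtained by increasing one label. This operation leaves every singular entry singular. So the span $E'$ of the riggings lying in $\U(T)$ is stable under $\mathsf{f}$.

Since $|\sigma-e|\leq\sigma+e$, the map $\mathsf{f}^{\,e}:E_{\sigma+e}\to E_{\sigma-e}$ is injective. Its restriction $E'_{\sigma+e}\to E'_{\sigma-e}$ is then injective, and $N_{\sigma,e}(T,h)$ is the dimension of the cokernel of this restriction. This proves non-negativity.

It remains to compute $\sum_w|\U(T,h)_w|z^w$. Let $H(l,P)=\ch{\rm Sym}^l(W_P)$, with $W_{-1}=0$. This is a symmetrized Gaussian binomial coefficient, and is computable in polynomial time. If $p(T)=\infty$, the required polynomial is $\prod_{j,u}H(m_j(u),P_j(u))$.

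Otherwise, put $p=p(T)$ and $m=|\alpha|$. We classify the riggings in $\U(T)$ by the sequence
\[
u_p\leq\cdots\leq u_m\leq u_{m+1}=x(T)-1\qquad(u_j\in h_j)
\]
selected in Section \ref{RC insertion}. A rigging gives this sequence exactly when, at each level $j$ with $p\leq j\leq m$, some entry $u_j$ is singular and no entry $u$ with $u_j<u\leq u_{j+1}$ is singular. The generating function of these riggings is the product, over $j\leq m$ and the distinct values $u$ in $h_j$, of
\[
\begin{cases}
z^{-P}H(l-1,P)&\text{if $j\geq p$ and $u=u_j$},\\
z^{l}H(l,P-1)&\text{if $j\geq p$ and $u_j<u\leq u_{j+1}$},\\
H(l,P)&\text{otherwise},
\end{cases}
\]
where $l=m_j(u)$ and $P=P_j(u)$.

The factors at level $j$ depend only on $u_j$ and $u_{j+1}$. So the sum over all sequences is obtained by multiplying at most $m$ matrices, each with at most $2m+1$ rows and columns. By \eqref{bounds}, all Laurent polynomials that occur have polynomially bounded degree, and their coefficients have polynomially many digits. \qed

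\subsection{Proof of Theorem \ref{main formula}}
For $1\leq i\leq d$, the pair $(\lambda^{(i)},\mu^{(i)})$ satisfies the hypotheses of Theorem \ref{matching}. Let $tA_i$ be the character of its subset $\B^+$. By \eqref{model} and Theorem \ref{matching},
\[
F_{\lambda^{(i)}\mu^{(i)}}=(z+t)A_i+[\lambda_i=\mu_i]\,z^{-\lambda_i}F_{\lambda^{(i+1)}\mu^{(i+1)}}.
\]
Iterating, we get
\[
F_{\lambda\mu}=\delta_{\lambda\mu}z^{-n}+(z+t)\sum_{i=1}^dz^{-\sigma_i}A_i.
\]
Since $\chi_n+t\chi_{n-1}=z^{-n}+(z+t)\chi_{n-1}$, comparison with \eqref{Kac decomposition} yields
\begin{equation}\label{half}
\sum_{i=1}^dz^{-\sigma_i}A_i=\delta_{\lambda\mu}\chi_{n-1}+t\,G_{\lambda\mu}+z^{-1}G_{\lambda\mu}.
\end{equation}

Put $e=a-b+1$. On each side of \eqref{half}, subtract the coefficient of $t^kz^{e}$ from that of $t^kz^{-e}$. The left side gives the sum in Theorem \ref{main formula}.

On the right side, the first two terms are invariant under $z\mapsto z^{-1}$, so they contribute nothing. Since $G_{\lambda\mu}$ has the same invariance, the last term gives its coefficient of $t^kz^{e-1}$ minus its coefficient of $t^kz^{e+1}$. This is the multiplicity of $\chi_{a-b}\,t^k$ in $G_{\lambda\mu}$, which is $g(\lambda,\mu,(a,b,1^k))$. \qed

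\section{The character of rigged configurations}\label{sec char}

In this section we prove Proposition \ref{character}. Fix partitions $\alpha,\beta$ of $m$. The case $m=0$ is clear from \eqref{bounds}, so we assume $m\geq1$.

\subsection{}
Choose sufficiently large integers $\ell,s$, in particular larger than $m+1$. Let $\Lambda$ be the partition with $3\ell$ parts
\[
\Lambda=(s+\alpha_1,\ldots,s+\alpha_m,\ s,\ldots,s,\ s-\beta_m,\ldots,s-\beta_1).
\]
Let $K(q)$ be the generalized Kostka polynomial attached to $\Lambda'$ and three copies of the rectangle $(\ell^s)$. We use two known results about it.

First, by Kirillov's theorem on principal specializations of Kronecker products (see \cite[Section 1]{Ki}, with $N=3$),
\begin{equation}\label{Kirillov}
K(q)=(s_\alpha*s_\beta)(q,q^2)\quad\text{up to a power of $q$}.
\end{equation}

Second, consider the sequences of partitions $\kappa=(\kappa^{(j)})_{j\geq0}$ with
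\[
|\kappa^{(j)}|=\sum_{i>j}\Lambda_i-3s(\ell-j)_+.
\]
Thus $\kappa^{(j)}$ is empty for $j=0$ and for $j\geq3\ell$. For $j,c\geq1$, put
\[
\Pi_c^{(j)}=Q_c^{(j-1)}-2Q_c^{(j)}+Q_c^{(j+1)}+3\,\delta_{j\ell}\min(c,s),
\qquad Q_c^{(j)}=\sum_i\min(c,\kappa_i^{(j)}).
\]
Call $\kappa$ {\it admissible} if all $\Pi_c^{(j)}$ are non-negative. Let $l_c^{(j)}$ be the number of parts of $\kappa^{(j)}$ equal to $c$, and let $\tau_c^{(j)}$ be the length of its $c$-th column. The quasi-particle formula of Kirillov, Schilling and Shimozono \cite[Section 2.2]{KSS} states that
\begin{equation}\label{KSS formula}
K(q)=\sum_{\kappa\ {\rm admissible}}q^{cc(\kappa)}\prod_{j,c\geq1}\genfrac{[}{]}{0pt}{}{\Pi_c^{(j)}+l_c^{(j)}}{l_c^{(j)}}_q,
\end{equation}
where $cc(\kappa)=\sum_{j,c}\tau_c^{(j)}\big(\tau_c^{(j)}-\tau_c^{(j+1)}\big)$.

\subsection{}
We now identify the admissible $\kappa$ with the elements of $\Cf(\alpha,\beta)$. Put $D_j=\min(2j,3\ell-j)$ for $0\leq j\leq3\ell$. Then $2D_j-D_{j-1}-D_{j+1}=3\delta_{j\ell}$ for $0<j<3\ell$.

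Let $\kappa$ be admissible. The inequalities $\Pi_1^{(j)}\geq0$ say that $\tau_1^{(j)}-D_j$ is convex in $j$. It vanishes at $j=0$ and $j=3\ell$, so $\kappa^{(j)}$ has at most $D_j$ parts. Define
\[
h_j=\{\,s-\kappa_i^{(j)}\mid1\leq i\leq D_j\,\}\qquad(0\leq j\leq3\ell),
\]
and define $f_j$ and $P_j$ from these multisets as before. The sum of $h_j$ is $\sum_{i\leq j}(\Lambda_i-s)$. This equals $\alpha_1+\cdots+\alpha_j$ for $j\leq\ell$, and $\beta_1+\cdots+\beta_{3\ell-j}$ for $j\geq\ell$.

Since $Q_c^{(j)}=cD_j-f_j(s-c)$, we have
\begin{equation}\label{vacancy}
\Pi_{s-u}^{(j)}=P_j(u)-3\,\delta_{j\ell}\,(-u)_+\qquad(0<j<3\ell,\ u<s).
\end{equation}
Also $f_j(u)=0$ for $u\geq s$. Hence $f_j(u)$ is concave in $j$ for each $u$.

We claim that
\begin{equation}\label{frozen}
h_{3\ell-i}=\{\beta_1,\ldots,\beta_i\}\qquad(1\leq i\leq2\ell).
\end{equation}
This is clear for $i=1$. Assume it up to some $i<2\ell$, and write $\phi_i=f_{3\ell-i}$. For $u\geq0$, we have
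\[
\phi_i(u)\leq\phi_{i+1}(u)\leq\phi_i(u)+(\beta_i-u)_+.
\]
The second inequality is concavity. If the first one failed, then concavity and $\phi_i(u)\leq m$ would give $\phi_{i+m+1}(u)<0$, which is impossible.

Thus $\phi_{i+1}(u)=\phi_i(u)$ for $u\geq\beta_i$. So $h_{3\ell-i-1}$ and $h_{3\ell-i}$ have the same entries greater than $\beta_i$. If $\beta_i=0$, the remaining entries are non-positive with sum $0$, so they vanish. If $\beta_i>0$, the first inequality at $u=\beta_i-1$ shows that $h_{3\ell-i-1}$ has at least $i$ entries which are at least $\beta_i$. Hence it contains $\beta_1,\ldots,\beta_i$, and its sum shows that the last entry is $\beta_{i+1}$. This proves \eqref{frozen}.

For $u\geq0$, it follows that $f_\ell(u)=f_{\ell+1}(u)\leq m$. By concavity, $f_j(u)$ is constant for $m\leq j\leq\ell$. As in \eqref{bounds}, we get $h_j=\{\beta_1,\ldots,\beta_{2j}\}$ in this range. Keep $h_1,\ldots,h_\ell$, and continue the sequence by $\{\beta_1,\ldots,\beta_{2j}\}$ for $j>\ell$. By \eqref{vacancy}, this is an element of $\Cf(\alpha,\beta)$, and it determines $\kappa$.

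Conversely, an element of $\Cf(\alpha,\beta)$ together with \eqref{frozen} defines a sequence $\kappa$ with the required sizes. Each $\kappa^{(j)}$ has exactly $D_j$ positive parts, since all entries are at most $m<s$. By \eqref{vacancy}, we have $\Pi^{(j)}_{s-u}=P_j(u)$ for $j<\ell$, and
\[
\Pi^{(\ell)}_{s-u}=0,\qquad\Pi^{(3\ell-i)}_{s-u}=(\beta_i-u)_+-(\beta_{i+1}-u)_+\quad(1\leq i<2\ell).
\]
So $\kappa$ is admissible. The last expression vanishes at $u=\beta_1,\ldots,\beta_i$. Hence the binomial coefficients with $j\geq\ell$ in \eqref{KSS formula} are all equal to $1$.

\subsection{}
Since $\sum_cl_c^{(j)}Q_c^{(j')}=\sum_c\tau_c^{(j)}\tau_c^{(j')}$, we have
\[
2\,cc(\kappa)+\sum_{j,c}l_c^{(j)}\Pi_c^{(j)}=3\,Q_s^{(\ell)}.
\]
The right side does not depend on $\kappa$, by \eqref{frozen}. With $q=z^{-2}$, we have
\[
\genfrac{[}{]}{0pt}{}{P+l}{l}_q=z^{-lP}H(l,P).
\]
Therefore \eqref{KSS formula} shows that $K(z^{-2})$ is a power of $z$ times
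\[
\sum_{h\in\Cf(\alpha,\beta)}\ \prod_{j,u}H(m_j(u),P_j(u))=\sum_{r\in\RC(\alpha,\beta)}z^{\wt(r)}.
\]
By \eqref{Kirillov}, this sum equals $(s_\alpha*s_\beta)(z,z^{-1})$ up to a power of $z$. Both are invariant under $z\mapsto z^{-1}$, so they are equal. This proves Proposition \ref{character}. \qed

\end{document}
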